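\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}

\title[The variance for almost all moduli]{The variance in arithmetic progressions for almost all moduli: primes and divisor functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Hooley's conjectured asymptotic for the variance of the primes up to $N$ in progressions modulo $q$, for almost all $N^{3/4+\delta}\le q\le N$. For $q\le N^{1-\delta}$ we obtain the secondary term and a power saving. The Montgomery--Hooley theorem follows in the same range, where it previously required the Generalized Riemann Hypothesis. The proof uses the recently established zero-free half-plane $\re s>7/8$, and the result in turn implies that half-plane.

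Without using the half-plane, we also show that the lower bounds of Harper and Soundararajan, for primes and for divisor functions, hold for almost every individual modulus $q\ge N^{1/2+\delta}$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $N$ be a large integer. Write $\psi(N;q,a)$ for the sum of $\Lambda(n)$ over $n\le N$ with $n\equiv a \pmod q$, and $\psi_q(N)$ for the sum over $n\le N$ with $(n,q)=1$. The two usual forms of the variance of primes modulo $q$ are
\[
G(N;q):=\sum_{\substack{a \bmod q\\ (a,q)=1}}\Big(\psi(N;q,a)-\frac{N}{\phi(q)}\Big)^2,\qquad
V(N;q):=\sum_{\substack{a \bmod q\\ (a,q)=1}}\Big(\psi(N;q,a)-\frac{\psi_q(N)}{\phi(q)}\Big)^2 .
\]
Hooley \cite{Ho1} conjectured that $G(N;q)\sim N\log q$ when $q$ is not too small; see \cite{Fi,FM} for the expected range. Friedlander and Goldston \cite{FG} refined the main term to
\[
\mathcal M(N;q):=N\Big(\log\frac{q}{2\pi}-\gamma-\sum_{p|q}\frac{\log p}{p-1}\Big).
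\]
We establish this prediction for almost all moduli in a power range.

\begin{theorem}\label{T1}
Let $\delta,\epsilon>0$. Uniformly for $N^{3/4+\delta}\le Q\le N^{1-\delta}$,
\[
\sum_{Q/2<q\le Q}\big|G(N;q)-\mathcal M(N;q)\big|\ll QN^{1-\delta/4+\epsilon}.
\]
\end{theorem}

\begin{corollary}\label{C1}
For all $1\le Q\le N$ we have $\sum_{q\le Q}G(N;q)\ll QN\log N+N^{7/4+\epsilon}$. If $\delta>0$ is fixed and $N^{3/4+\delta}\le Q\le N$, then
\[
\sum_{q\le Q}\big|G(N;q)-N\log q\big|=o(QN\log N).
\]
In particular $\sum_{q\le Q}G(N;q)\sim QN\log Q$, and $G(N;q)\sim N\log q$ for almost all $q\le Q$.
\end{corollary}

Montgomery \cite{Mo1} proved the asymptotic for the sum over $q\le Q$ when $Q\ge N(\log N)^{-A}$. Assuming GRH, Hooley \cite{Ho2} extended it to $Q\ge N^{1/2+\delta}$, and Friedlander and Goldston \cite{FG} obtained the asymptotic for almost all $q\ge N^{3/4+\delta}$. Corollary \ref{C1} removes GRH from the last result with no loss in the exponent.

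The deep input is the following theorem from the recent preprint of OpenAI \cite[Theorem 1.1]{OA}:
\begin{equation}\tag{Z}\label{Z}
\text{no Dirichlet $L$-function, including $\zeta(s)$, vanishes in $\re s>7/8$.}
\end{equation}
It gives $G(N;q)-V(N;q)\ll N^{7/4+\epsilon}/q$, so the results above hold for $V$ as well.

The exponent $3/4$ corresponds exactly to \eqref{Z}. Suppose the second estimate of Corollary \ref{C1} held with $\vartheta$ in place of $3/4$. Given a non-principal character $\chi$, some multiple $q\le N^{\vartheta+\delta}$ of its modulus would have $G(N;q)\ll N\log N$. By orthogonality $\psi(N,\chi)\ll N^{(1+\vartheta)/2+\delta}$, and the same bound holds for $\psi(N)-N$. Hence $\re s>(1+\vartheta)/2$ would be free of zeros.

For smaller moduli, Harper and Soundararajan \cite{HS} gave unconditional lower bounds for the variance summed over $q\le Q$, for $Q$ almost as small as $\sqrt N$; see also \cite{BF}. Such bounds leave open the possibility that the variance comes from a few moduli. For individual moduli, \cite{FG} gives a lower bound of the right order when $q\ge N^{2/3+\delta}$, assuming GRH. Our next two results do not use \eqref{Z}.

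\begin{theorem}\label{T2}
Let $\epsilon>0$ and $1\le Q,W\le N$. Then $V(N;q)\ge N\log(W/N^{\epsilon})$ for all but $O(WN^{1+\epsilon}/Q)$ moduli $Q/2<q\le Q$. In particular, if $Q\ge N^{1/2+\epsilon}$ then
\[
V(N;q)\ge N\Big(\log\frac{q^2}{N}-3\epsilon\log N\Big)
\]
for all but $O(QN^{-\epsilon})$ of these moduli, and so for almost all primes among them.
\end{theorem}

For a real sequence $\mathcal A=(a_n)_{n\le N}$ put, as in \cite{HS},
\[
V(q;\mathcal A):=\sum_{h|q}\ \sum_{\substack{a\bmod q\\ (a,q)=h}}\Big(\sum_{n\equiv a \bmod q}a_n-\frac1{\phi(q/h)}\sum_{(n,q)=h}a_n\Big)^2 .
\]

\begin{theorem}\label{T3}
Let $k\ge2$ be an integer, $\epsilon>0$ and $1\le Q\le N$, and let $\mathcal A=(d_k(n))_{n\le N}$. Then $V(q;\mathcal A)\gg_{k,\epsilon}N(\log N)^{k^2-1}$ for all but $O(N^{1+\epsilon}/Q)$ moduli $Q/2<q\le Q$.
\end{theorem}

These results fall short of Hooley's conjecture. They allow exceptional moduli, they give no asymptotic below $N^{3/4}$, and they give no lower bound below $N^{1/2}$.

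We now describe the proofs. The variance modulo $q$ is essentially the mean square of an exponential sum at the points $c/q$. In \cite{HS} the points for all $q\le Q$ are taken together and compared with an integral. We make the comparison for each modulus separately, using the following standard consequence of Cauchy's inequality.

\begin{proposition}\label{P1}
If $F$ is a trigonometric polynomial of degree at most $N$, and $1\le Q\le N$, then
\[
\sum_{Q/2<q\le Q}\Big|\frac1q\sum_{c\bmod q}F\Big(\frac cq\Big)-\int_0^1F(\theta)\,d\theta\Big|^2\ll \frac{N^{1+\epsilon}}{Q}\int_0^1|F(\theta)|^2\,d\theta .
\]
\end{proposition}

For the lower bounds we follow \cite{HS} in testing $\mathcal A$ against an auxiliary sequence. If that sequence is built from Ramanujan sums $c_r(n)$ with $r$ near $\sqrt N$, then its exponential sum is uniformly small. Proposition \ref{P1} then applies with no information about $\mathcal A$ beyond its size.

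\begin{proposition}\label{P2}
Fix a smooth real function $\Phi$ compactly supported in $(0,1)$. Let $1\le R_0<R\le N$ and $1\le Q\le N$. Suppose that $a_n$ and $w_r$ are real, with $a_n\ll N^\epsilon$ and $w_r\ll N^\epsilon/r$ for every $\epsilon>0$. Put $t_n=\Phi(n/N)\sum_{R_0<r\le R}w_rc_r(n)$. Then
\[
V(q;\mathcal A)\ge 2\sum_n a_nt_n-\sum_n t_n^2-O(N)
\]
for all but $O\big(N^\epsilon(N/R_0+R)^2/Q\big)$ moduli $Q/2<q\le Q$.
\end{proposition}

For the asymptotic we need a fourth moment. We use Heath-Brown's approximation \cite{HB} to $\Lambda(n)$, which was applied to the variance in \cite{FG}. Put
\[
g_r(n):=\frac{\mu(r)c_r(n)}{\phi(r)},\qquad \lambda_R(n):=\sum_{r\le R}g_r(n),\qquad D_R(\theta):=\sum_{n\le N}\big(\Lambda(n)-\lambda_R(n)\big)e(n\theta).
\]

\begin{proposition}\label{P3}
For $1\le R\le N^{1/4}$ we have $\int_0^1|D_R(\theta)|^4\,d\theta\ll N^{3+\epsilon}/R^2$.
\end{proposition}

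The closest earlier result is due to Li and Liu \cite{LL}. In work on Goldbach's problem they deduced from \eqref{Z} the bound $N^{5/2}(\log N)^{O(1)}$ for the fourth moment of a smoothed sum over primes on the minor arcs. We need the whole circle, and give a self-contained proof.

Applying \eqref{Z} to one character at a time is worse than trivial at a typical $\theta$. We instead treat the zeros with real part at least $4/5$ by density estimates. The remaining large values are counted by the Hal\'asz--Montgomery method and the geometry of numbers. The only obstruction in that count comes from many large values with related denominators, and a density estimate for a single modulus rules this out.

Throughout, $\|x\|$ is the distance from $x$ to the nearest integer, and $\sigma_1(r)=\sum_{d|r}d$. The letter $\epsilon$ denotes an arbitrarily small positive number, which may change from line to line in the proofs. Implied constants may depend on fixed parameters and fixed smooth functions.

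\section{From one modulus to an integral: Proofs of Propositions \ref{P1} and \ref{P2}}

\begin{proof}[Proof of Proposition \ref{P1}]
If $F(\theta)=\sum_{|h|\le N}F_he(h\theta)$, then the difference to be estimated is $\sum_{0<|k|\le N/q}F_{kq}$. Its square has size at most $(2N/q)\sum_{k\ne0}|F_{kq}|^2$. Now sum over $q$, noting that each $h\neq0$ has $O(N^\epsilon)$ divisors.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
Put $B=N/R_0+R$, $\mathcal A(\theta)=\sum a_ne(n\theta)$ and $\mathcal T(\theta)=\sum t_ne(n\theta)$. By Poisson summation,
\[
\mathcal T(\theta)\ll N\sum_{R_0<r\le R}|w_r|\sum_{\substack{b\bmod r\\(b,r)=1}}\big(1+N\|\theta-b/r\|\big)^{-2}.
\]
The fractions with $M<r\le 2M$ are at least $1/(4M^2)$ apart, so they contribute $\ll N^{1+\epsilon}M^{-1}(1+M^2/N)$. Hence $\mathcal T(\theta)\ll N^\epsilon B$. Also $t_n\ll N^\epsilon$, because $|c_r(n)|\le(r,n)$. Therefore $F=2\re(\mathcal A\overline{\mathcal T})-|\mathcal T|^2$ satisfies
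\[
\int_0^1F=2\sum_n a_nt_n-\sum_nt_n^2,\qquad \int_0^1|F|^2\ll N^{1+\epsilon}B^2 .
\]
By Proposition \ref{P1}, $q^{-1}\sum_cF(c/q)\ge\int_0^1F-N$ for all but $O(N^\epsilon B^2/Q)$ moduli.

Let $m_d=\phi(d)^{-1}\sum_n a_nc_d(n)$, so that $\phi(d)m_d\ll N^{1+\epsilon}$ for $d\le N$. Proposition 4 of \cite{HS} is the identity
\[
qV(q;\mathcal A)=\sum_{d|q}\ \sum_{\substack{c\bmod d\\(c,d)=1}}|\mathcal A(c/d)-m_d|^2 .
\]
Apply $|z|^2\ge2\re(z\bar t)-|t|^2$ to each term, with $t=\mathcal T(c/d)$. This gives
\[
V(q;\mathcal A)\ge\frac1q\sum_{c\bmod q}F(c/q)-O\big(N^{1+\epsilon}B/Q\big).
\]
The error is $O(N)$ unless $B\ge QN^{-\epsilon}$, and in that case the claimed bound for the number of exceptions is trivial.
\end{proof}

\section{Evaluating exponential sums by zeros}

\noindent In Sections 3--5, $\Psi$ is a fixed smooth real function supported in $[1/2,2]$, $X$ is large, and
\[
S(\theta):=\sum_n\Lambda(n)\Psi\Big(\frac nX\Big)e(n\theta),\qquad J(s,\beta):=\int_0^\infty\Psi\Big(\frac xX\Big)x^{s-1}e(\beta x)\,dx .
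\]
For real $\theta$ define
\[
P(\theta):=\min_{d\ge1}\big(d+X\|d\theta\|\big).
\]
Dirichlet's theorem gives $P(\theta)\le2X^{1/2}$. Let $d=d(\theta)$ be the least minimiser, let $a$ be the integer nearest to $d\theta$, and put $\beta=\theta-a/d$ and $T=1+X|\beta|$. Then $(a,d)=1$ and $P(\theta)=dT$.

\begin{lemma}\label{L1}
Suppose that $u\ge1$ and $b$ are integers with $u+X|u\theta-b|<X^{1/2}$. Then $(u,b)=j(d,a)$ for some integer $j\ge1$, and $u+X|u\theta-b|=jP(\theta)$.
\end{lemma}

\begin{proof}
We have $|au-bd|\le u|d\theta-a|+d|u\theta-b|\le P(\theta)(u+X|u\theta-b|)/X<1$. So $au=bd$, and the claim follows since $(a,d)=1$.
\end{proof}

Let $N(\sigma,U,\chi)$ count the zeros of $L(s,\chi)$ with real part at least $\sigma$ and imaginary part at most $U$ in size. For $U\ge1$ and $1/2\le\sigma\le1$ we have
\begin{equation}\label{dens}
\begin{split}
\sum_{\chi\bmod d}N(\sigma,U,\chi)&\ll(dU)^{A(1-\sigma)+\epsilon},\\
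\sum_{d\le D}\ \sum_{\substack{\chi\bmod d\\ \chi\text{ primitive}}}N(\sigma,U,\chi)&\ll(D^2U)^{A(1-\sigma)+\epsilon}.
\end{split}
\end{equation}
Here one may always take $A=12/5$, by Montgomery \cite[Chapter 12]{Mo2} and Huxley \cite{Hu}. For $\sigma\ge4/5$ one may take $A=2$; see Jutila \cite[Theorem 1]{Ju}.

Let $\mathcal Z_1(\chi)$ be the multiset of zeros $\rho=\sigma+it$ of $L(s,\chi)$ with $\sigma\ge4/5$, and $\mathcal Z_2(\chi)$ that of the zeros with $0<\sigma<4/5$. With $\tau$ denoting the Gauss sum, put
\[
S_0(\theta):=\frac{\mu(d)}{\phi(d)}J(1,\beta),\qquad Z_j(\theta):=\frac1{\phi(d)}\sum_{\chi\bmod d}\tau(\bar\chi)\chi(a)\sum_{\rho\in\mathcal Z_j(\chi)}J(\rho,\beta).
\]
Expand $e(an/d)$ in characters, pass to primitive characters, and apply the explicit formula. Each character produces an error $O(\log^2X)$, and $|\tau(\bar\chi)|\le d^{1/2}$. Thus
\begin{equation}\label{expl}
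S(\theta)=S_0(\theta)-Z_1(\theta)-Z_2(\theta)+O(X^{1/3}).
\end{equation}

\begin{lemma}\label{L2}
For all $\theta$ we have $S_0(\theta)\ll X^{1+\epsilon}/P(\theta)$ and $Z_1(\theta)\ll X^{7/8+\epsilon}P(\theta)^{-1/4}$. If $P(\theta)\le X^{1/4}$ then $Z_2(\theta)\ll X^{4/5+\epsilon}$. Further, with integrals taken over $\theta\in[0,1]$, for $1\le y\le4X^{1/2}$ we have
\begin{equation}\label{fam}
\int_{P(\theta)\le y}|Z_1|^2\ll X^{3/4+\epsilon}y^{1/2},\qquad \int_{P(\theta)\le X^{1/4}}|Z_2|^2\ll X^{21/25+\epsilon},
\end{equation}
and, for each integer $d_0\ge1$,
\begin{equation}\label{single}
\int_{P(\theta)\le y,\ d(\theta)=d_0}|Z_2|^2\ll X^{3/5+\epsilon}y^{12/25}.
\end{equation}
\end{lemma}

\begin{proof}
Integration by parts gives $J(1,\beta)\ll X/T$, and hence the bound for $S_0$. It also shows that zeros with $|t|>TX^\epsilon$ contribute a negligible amount. For every zero $J(\rho,\beta)\ll X^\sigma T^{-1/2}$. This is trivial if $T\le2$. Otherwise it follows from the second derivative test when $|t|\ge T/100$, and from the first derivative test when $|t|<T/100$. So by \eqref{dens},
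\[
Z_j(\theta)\ll X^\epsilon P(\theta)^{-1/2}\max_\sigma P(\theta)^{A(1-\sigma)}X^\sigma .
\]
For $j=1$ we take $A=2$, and $4/5\le\sigma\le7/8$ by \eqref{Z}. For $j=2$ we take $A=12/5$ and $1/2\le\sigma\le4/5$; by symmetry the zeros with $\sigma<1/2$ are covered by the term $\sigma=1/2$. In the stated ranges, this maximum and the two below are attained at the largest $\sigma$, up to a constant factor. The pointwise bounds follow.

For $1\le U\le X$ let $I_j(\chi,U)$ be the integral of $|\sum_{\rho\in\mathcal Z_j(\chi)}J(\rho,\beta)|^2$ over $|\beta|\le U/X$. Discard the zeros with $|t|>UX^\epsilon$, extend the integral to $\mathbb R$, and use Plancherel's theorem. Up to a negligible error,
\[
I_j(\chi,U)\ll\int\Psi\Big(\frac xX\Big)^2\Big|\sum_\rho x^{\rho-1}\Big|^2dx\ll\sum_{\rho,\rho'}\frac{X^{\sigma+\sigma'-1}}{1+|t-t'|^2}\ll X^\epsilon\sum_{\substack{\rho\in\mathcal Z_j(\chi)\\ |t|\le UX^\epsilon}}X^{2\sigma-1}.
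\]
Summing over $a$ and using orthogonality, we get
\begin{equation}\label{orth}
\int_{P(\theta)\le y,\ d(\theta)=d_0}|Z_j|^2\le\frac1{\phi(d_0)}\sum_{\chi\bmod d_0}|\tau(\chi)|^2I_j(\chi,y/d_0),
\end{equation}
where we may assume $d_0\le y$. By \eqref{dens} this is $\ll X^\epsilon\max_\sigma y^{A(1-\sigma)}X^{2\sigma-1}$, which proves \eqref{single}.

Finally, sum \eqref{orth} over $d_0\le y$. If $\chi$ has conductor $d^*$ then $|\tau(\chi)|^2\le d^*$, and the sum of $d^*/\phi(d_0)$ over multiples $d_0\le y$ of $d^*$ is $\ll X^\epsilon$. So the total is
\[
\ll X^\epsilon\sum_{d^*\le y}\ \sum_{\substack{\chi\bmod d^*\\ \chi\text{ primitive}}}I_j(\chi,y/d^*)\ll X^\epsilon\max_\sigma y^{2A(1-\sigma)}X^{2\sigma-1},
\]
on applying \eqref{dens} in dyadic ranges of $d^*$. This gives \eqref{fam}.
\end{proof}

\section{Large values of bilinear sums}

\noindent We begin with a lattice point count. For real $\theta,\theta'$ define
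\begin{align*}
h(\theta,\theta')&:=\min_{(l,l',b)\in\mathbb Z^3\setminus\{0\}}\max\big(|l|,|l'|,X|l\theta-l'\theta'-b|\big),\\
P(\theta,\theta')&:=\min_{u\ge1}\big(u+X\|u\theta\|+X\|u\theta'\|\big).
\end{align*}

\begin{lemma}\label{L3}
Let $1\le L\ll X^{1/2}$ and $M=X/L$. The number $\mathcal N(\theta,\theta')$ of $(l,l',b)\in\mathbb Z^3$ with $|l|,|l'|\le L$ and $|l\theta-l'\theta'-b|\le1/M$ satisfies
\[
\mathcal N(\theta,\theta')\ll1+\frac{L^2}M+\frac L{h(\theta,\theta')}+\frac{L^2}{P(\theta,\theta')}.
\]
\end{lemma}

\begin{proof}
The conditions define a symmetric convex body of volume $8L^2/M$. If $\nu_1\le\nu_2\le\nu_3$ are its successive minima, then (see \cite{He})
\[
\mathcal N\ll1+\nu_1^{-1}+(\nu_1\nu_2)^{-1}+(\nu_1\nu_2\nu_3)^{-1}.
\]
The last term is $\ll L^2/M$ by Minkowski's second theorem, and $\nu_1=h(\theta,\theta')/L$.

Take independent vectors $(l_i,l_i',b_i)$ attaining $\nu_i$ for $i=1,2$, and put $u=l_1l_2'-l_2l_1'$. Then $|u|\le2\nu_1\nu_2L^2$. Eliminating $\theta'$, and then $\theta$, gives
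\[
|u\theta-(b_1l_2'-b_2l_1')|\le\frac{2\nu_1\nu_2L}M,\qquad|u\theta'-(b_1l_2-b_2l_1)|\le\frac{2\nu_1\nu_2L}M .
\]
If $u\ne0$, it follows that $P(\theta,\theta')\le6\nu_1\nu_2L^2$. If $u=0$, then by independence one of the two bracketed integers is non-zero, and so $(\nu_1\nu_2)^{-1}\le2L/M\ll1$.
\end{proof}

\begin{lemma}\label{L4}
Fix $\eta>0$. Let $\Delta\ge X^{3/4+\eta}$ and $X^{1/4}\le P\le2X^{1/2}$. Let $\mathcal E_0$ be the set of $\theta\in[0,1]$ with
\[
P<P(\theta)\le2P,\qquad|S(\theta)|\ge\Delta,\qquad|Z_2(\theta)|\ge\Delta/2 .
\]
Then $\mathcal E_0$ has measure $\ll X^{5/2+\epsilon}\Delta^{-4}$.
\end{lemma}

\begin{proof}
{\em Reduction to a bilinear sum.} Apply Vaughan's identity to $S$, with both parameters equal to $X^{1/3}$. For $\theta\in\mathcal E_0$, Dirichlet's theorem gives a reduced fraction $b/u$ with $u\le2X/P$ and $|u\theta-b|\le P/(2X)$. Since $P(\theta)>P$, we have $u\ge P/2$. By \cite[Lemma 2.2]{Va}, the Type I sums are
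\[
\ll X^\epsilon\sum_{m\le X^{2/3}}\min\Big(\frac Xm,\frac1{\|m\theta\|}\Big)\ll X^\epsilon\Big(\frac Xu+X^{2/3}+u\Big)\ll X^{3/4+\epsilon}.
\]
Split both variables of the Type II sum dyadically, and call the shorter one $l$. We obtain $O(\log^2X)$ sums
\[
\mathcal B(\theta)=\sum_{L<l\le2L}\sum_m\alpha_l\alpha_m'\Psi\Big(\frac{lm}X\Big)e(lm\theta),\qquad X^{1/3}\le L\ll X^{1/2},
\]
with coefficients $O(\log X)$. It suffices to bound the measure $|\mathcal E|$ of a subset $\mathcal E\subset\mathcal E_0$ on which one such sum is $\gg\Delta/\log^2X$.

{\em Applying Cauchy's inequality.} Put $M=X/L$, and choose $|\xi(\theta)|=1$ with $\xi\mathcal B=|\mathcal B|$. Integrate $\xi\mathcal B$ over $\mathcal E$ and apply Cauchy's inequality in $m$. This gives
\begin{align*}
\Delta^2|\mathcal E|^2&\ll X^\epsilon M\sum_m\Big|\int_{\mathcal E}\xi(\theta)\sum_l\alpha_l\Psi\Big(\frac{lm}X\Big)e(lm\theta)\,d\theta\Big|^2\\
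&\ll X^\epsilon M^2\int_{\mathcal E}\int_{\mathcal E}\sum_{L<l,l'\le2L}\big(1+M\|l\theta-l'\theta'\|\big)^{-2}d\theta\,d\theta',
\end{align*}
where we expanded the square and used Poisson summation in $m$. Consider the pairs $(l,l')$ for which $l\theta-l'\theta'$ lies in a given arc of length $1/M$ modulo $1$. Subtracting one such pair from the others shows that there are at most $\mathcal N(\theta,\theta')$ of them. So by Lemma \ref{L3},
\begin{equation}\label{hal}
\Delta^2|\mathcal E|\ll X^{2+\epsilon}\sup_{\theta\in\mathcal E}\int_{\mathcal E}\Big(\frac1{X^{1/2}}+\frac1{Lh(\theta,\theta')}+\frac1{P(\theta,\theta')}\Big)d\theta' .
\end{equation}

{\em Short relations.} Fix $\theta\in\mathcal E$, and suppose that $h(\theta,\theta')\le H\le P/2$. A vector attaining $h(\theta,\theta')$ has $l'\ne0$, since otherwise $P(\theta)\le2H$. There are $O(H^2)$ pairs $(l,l')$, and each confines $\theta'$ to a set of measure $2H/X$. Summing over powers of two $H$, we obtain
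\begin{equation}\label{short}
\int_{\mathcal E}\frac{d\theta'}{h(\theta,\theta')}\ll\frac{|\mathcal E|}P+\sum_H\frac{\min(|\mathcal E|,H^3/X)}H\ll\frac{|\mathcal E|}P+\frac{|\mathcal E|^{2/3}}{X^{1/3}} .
\end{equation}

{\em Related denominators.} Suppose that $\theta'\in\mathcal E$ and $P(\theta,\theta')\le y<X^{1/2}$, the minimum being attained at $u$. By Lemma \ref{L1}, $u=jd(\theta)$ with $j\le y/P$, and $d(\theta')$ divides $u$. So $d(\theta')$ takes $O(X^\epsilon y/P)$ values. Since $|Z_2|\ge\Delta/2$ on $\mathcal E$, \eqref{single} shows that each value accounts for a set of $\theta'$ of measure $\ll\Delta^{-2}X^{3/5+\epsilon}P^{12/25}$. Summing over powers of two $y$, and using $P\ge X^{1/4}$, we get
\begin{equation}\label{clus}
\int_{\mathcal E}\frac{d\theta'}{P(\theta,\theta')}\ll\frac{|\mathcal E|}{X^{1/2}}+\frac{X^{3/5+\epsilon}}{\Delta^2P^{13/25}}\ll\frac{|\mathcal E|}{X^{1/2}}+\frac{X^{1/2}}{\Delta^2}.
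\end{equation}

{\em Conclusion.} Insert \eqref{short} and \eqref{clus} into \eqref{hal}. As $L\ge X^{1/3}$ and $LP\ge X^{1/2}$,
\[
\Delta^2|\mathcal E|\ll X^\epsilon\big(X^{3/2}|\mathcal E|+X^{4/3}|\mathcal E|^{2/3}+X^{5/2}\Delta^{-2}\big).
\]
For small $\epsilon$ the first term on the right is absorbed by the left side. Hence $|\mathcal E|\ll X^\epsilon(X^4\Delta^{-6}+X^{5/2}\Delta^{-4})$, and the lemma follows because $\Delta^2\ge X^{3/2}$.
\end{proof}

\section{The fourth moment: Proof of Proposition \ref{P3}}

\noindent We first show that
\begin{equation}\label{four}
\int_0^1|S-S_0|^4\ll X^{5/2+\epsilon}.
\end{equation}
By Lemma \ref{L2}, the range $y/2<P(\theta)\le y$ contributes $\ll X^{7/4+\epsilon}y^{-1/2}\cdot X^{3/4}y^{1/2}$ to $\int|Z_1|^4$. Hence $\int_0^1|Z_1|^4\ll X^{5/2+\epsilon}$. Similarly the range $P(\theta)\le X^{1/4}$ contributes $\ll X^{8/5+21/25+\epsilon}\ll X^{5/2}$ to $\int|Z_2|^4$. By \eqref{expl}, this range is acceptable in \eqref{four}.

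Now let $P(\theta)>X^{1/4}$, so that $S_0\ll X^{3/4+\epsilon}$. The set where $P(\theta)\le y$ has measure $\ll y^2/X$. So in this range $\int|S_0|^4\ll X^{5/2+\epsilon}$, by Lemma \ref{L2} and a dyadic decomposition.

By Parseval's identity, the points with $|S|\le X^{3/4+\eta}$ contribute $\ll X^{5/2+2\eta}\log X$ to $\int|S|^4$. If $|S|\ge\Delta\ge X^{3/4+\eta}$, then by \eqref{expl} either $|Z_1|\ge\Delta/4$ or $|Z_2|\ge\Delta/2$. Each alternative holds on a set of measure $\ll X^{5/2+\epsilon}\Delta^{-4}$, by the fourth moment of $Z_1$ and by Lemma \ref{L4} respectively. Summing over dyadic $\Delta\ll X$ and taking $\eta$ small proves \eqref{four}.

Next let $R\le X^{3/10}$. By Poisson summation,
\[
\sum_n\lambda_R(n)\Psi\Big(\frac nX\Big)e(n\theta)=\sum_{r\le R}\frac{\mu(r)}{\phi(r)}\sum_{\substack{b\in\mathbb Z\\(b,r)=1}}J\Big(1,\theta-\frac br\Big).
\]
The terms with $|\theta-b/r|>X^{-9/10}$ contribute $O(1)$ in absolute value. Any other term has $b/r=a/d$, by Lemma \ref{L1}. So the sum equals $S_0(\theta)\mathbf 1_{d(\theta)\le R}+O(1)$. Moreover
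\[
\int_{d(\theta)>R}|S_0|^4\ll X^3\sum_{d>R}\phi(d)^{-3}\ll X^3/R^2 .
\]
Together with \eqref{four}, this gives
\begin{equation}\label{smooth}
\int_0^1\Big|\sum_n\big(\Lambda(n)-\lambda_R(n)\big)\Psi\Big(\frac nX\Big)e(n\theta)\Big|^4d\theta\ll X^{5/2+\epsilon}+\frac{X^3}{R^2}.
\end{equation}

Finally, choose $\Psi$ so that $\sum_{j\ge0}\Psi(n/2^j)=1$ for $n\ge1$, and let $X\le2N$ run over powers of two. If $X>N^{5/6}$, then $R\le N^{1/4}\le X^{3/10}$ and \eqref{smooth} applies. If $X\le N^{5/6}$, the left side of \eqref{smooth} is trivially $\ll X^3N^\epsilon\le N^{5/2+\epsilon}$, since $\lambda_R(n)\ll N^\epsilon$. Truncation to $n\le N$ is convolution with a Dirichlet kernel, so it increases $L^4$ norms by a factor $O(\log N)$. As $N^{5/2}\le N^3/R^2$, the proposition follows. \qed

\section{Estimates for Ramanujan sums}

\noindent In this section $1\le R\le N^{1/4}$, $q\le N$ and $K:=N/q$. For a sequence $v$ put
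\[
v^{(q)}(a):=\sum_{\substack{n\le N\\ n\equiv a\bmod q}}v(n).
\]
Let $\langle\cdot,\cdot\rangle_q$ and $\|\cdot\|_q$ be the inner product and norm on $\mathbb Z/q\mathbb Z$ with counting measure.

We have $c_r(n)=\sum_{d|(r,n)}d\mu(r/d)$, and the mean value of $c_r(n)c_{r'}(n+h)$ is $\mathbf 1_{r=r'}c_r(h)$. So for any interval $I$ of integers,
\begin{equation}\label{corr}
\sum_{n\in I}g_r(n)g_{r'}(n+h)=|I|\,\mathbf 1_{r=r'}\frac{\mu(r)^2c_r(h)}{\phi(r)^2}+O\Big(\frac{\sigma_1(r)\sigma_1(r')}{\phi(r)\phi(r')}\Big).
\end{equation}
Summed over $r,r'\le R$, the error terms total $O(R^2)$.

Put $f=\Lambda-\lambda_R$. By \eqref{Z}, $\psi(x)=x+O(x^{7/8+\epsilon})$. Also $|g_r(n)|\le1$, and $g_r(n)=\mu(r)^2/\phi(r)$ when $(n,r)=1$. With \eqref{corr} these facts give
\begin{equation}\label{fg}
\sum_{n\le N}f(n)g_r(n)\ll N^{7/8+\epsilon}/r\qquad(r\le R).
\end{equation}
Since $f^2=\Lambda^2-\lambda_R^2-2f\lambda_R$, we deduce that
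\begin{equation}\label{f2}
\sum_{n\le N}f(n)^2=N\log N-N-N\sum_{r\le R}\frac{\mu(r)^2}{\phi(r)}+O(N^{7/8+\epsilon}).
\end{equation}

The fluctuations of $\lambda_R$ modulo $q$ are measured by
\[
Y_R:=\lambda_R^{(q)}-K\sum_{r|q,\ r\le R}g_r .
\]
The evaluation below is a form of the singular series calculation in \cite{FG}.

\begin{lemma}\label{L5}
We have $\|Y_R\|_q^2\ll\min(qR,N\log2R)+KR^2$. Moreover
\[
\sum_{n\le N}f(n)^2+\|Y_R\|_q^2=\mathcal M(N;q)+O\Big(N^{7/8+\epsilon}+KR^2+N^{1+\epsilon}\Big(\frac KR+\frac1{K^{1/4}}\Big)\Big).
\]
\end{lemma}

\begin{proof}
Expanding the square and using \eqref{corr},
\[
\|Y_R\|_q^2=q\sum_{r\le R}\frac{\mu(r)^2}{\phi(r)^2}\sum_{|k|<K}(K-|k|)c_r(kq)-KN\sum_{r|q,\ r\le R}\frac{\mu(r)^2}{\phi(r)}+O(KR^2).
\]
Write $B(x)=\{x\}(1-\{x\})$, so that $\sum_{|j|<x}(x-|j|)=x^2+B(x)$. With $d'=d/(d,q)$, the sum over $k$ is
\[
\sum_{d|r}\mu(r/d)\,d\,\big(K^2/d'+d'B(K/d')\big).
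\]
For squarefree $r$ we have $\sum_{d|r}\mu(r/d)(d,q)=\phi(r)\mathbf 1_{r|q}$. So the terms in $K^2$ cancel the second sum above, leaving
\begin{equation}\label{Yex}
\|Y_R\|_q^2=q\sum_{r\le R}\frac{\mu(r)^2}{\phi(r)^2}\sum_{d|r}\mu(r/d)\,dd'B(K/d')+O(KR^2).
\end{equation}
The inner sum has size at most $\sigma_1(r)\min(r,K)$, which gives the first assertion.

Now write $B(x)=x-C(x)$, where $0\le C(x)\le x^2$. The term $x$ contributes $N\sum_{r\le R}\mu(r)^2/\phi(r)$ to \eqref{Yex}. In the remaining sum we may extend $r$ to infinity, at a cost
\[
\ll qK^2\sum_{r>R}(r,q)r^{-2+\epsilon}\ll N^{1+\epsilon}K/R .
\]
We have $\sum_{1\le j\le x}(x-j)=(x^2-C(x))/2$. Applying Perron's formula and crossing the pole at $s=1$ gives
\[
-C(x)=\frac1{2\pi i}\int_{(1/2)}\frac{2\zeta(s)x^{s+1}}{s(s+1)}\,ds .
\]
Thus the completed sum contributes
\begin{equation}\label{mell}
\frac N{2\pi i}\int_{(1/2)}\frac{2\zeta(s)K^s}{s(s+1)}\prod_{p|q}\frac p{p-1}\prod_{p\nmid q}\Big(1+\frac{p^{1-s}-1}{(p-1)^2}\Big)ds .
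\end{equation}
The two products together equal $\zeta(s+1)H(s)$, where
\[
H(s)=\prod_{p|q}\frac{1-p^{-1-s}}{1-p^{-1}}\prod_{p\nmid q}\Big(1-\frac{(1-p^{-s})^2}{(p-1)^2}\Big).
\]
This function is holomorphic and $O(q^\epsilon)$ for $-1/4\le\re s\le1/2$. It has $H(0)=1$ and $H'(0)=\sum_{p|q}(\log p)/(p-1)$.

Move the line to $\re s=-1/4$, where the integral converges absolutely by the convexity bound. Since $2\zeta(s)=-1-s\log2\pi+O(|s|^2)$ near $0$, we find that \eqref{mell} equals
\[
-N\big(\log K+\log2\pi+\gamma-1+H'(0)\big)+O(N^{1+\epsilon}K^{-1/4}).
\]
Adding \eqref{f2} completes the proof.
\end{proof}

\section{The asymptotic for primes: Proofs of Theorem \ref{T1} and Corollary \ref{C1}}

{\em Preparation.} The sum $\sum_{r|q}g_r(a)$ equals $q/\phi(q)$ if $(a,q)=1$, and $0$ otherwise. Therefore
\begin{equation}\label{dec}
G(N;q)=\|f^{(q)}+Y_R-Y'\|_q^2+O(\log^4N),\qquad Y':=K\sum_{r|q,\ r>R}g_r ,
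\end{equation}
where the error comes from the non-reduced classes. By orthogonality,
\begin{equation}\label{tail}
\|Y'\|_q^2=KN\sum_{r|q,\ r>R}\frac{\mu(r)^2}{\phi(r)}\ll\frac{N^{1+\epsilon}K}R .
\end{equation}
Also $\|f^{(q)}\|_q^2=q^{-1}\sum_c|D_R(c/q)|^2$. So Propositions \ref{P1} and \ref{P3} and Cauchy's inequality give, for $1\le Q\le N$,
\begin{equation}\label{samp}
\sum_{Q/2<q\le Q}\Big|\,\|f^{(q)}\|_q^2-\sum_{n\le N}f(n)^2\Big|\ll\frac{N^{2+\epsilon}}R .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
The range is empty unless $\delta\le1/8$. Take
\[
R=N^{1/4},\qquad R_1=N^{1-\delta/2}/Q,
\]
so that $1\le R_1\le R$ and $N^\delta\le K\le2N^{1/4-\delta}$. By Lemma \ref{L5} and \eqref{tail},
\[
\|Y_R\|_q^2\ll N\log N,\qquad\|Y_{R_1}\|_q^2\ll N^{1-\delta/2},\qquad\|Y'\|_q^2\ll N^{1-\delta+\epsilon}.
\]
By \eqref{samp}, the average of $\|f^{(q)}\|_q^2$ over $Q/2<q\le Q$ is $\ll N\log N$.

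Call a quantity negligible if its absolute value has average $\ll N^{1-\delta/4+\epsilon}$ over these $q$. Expand \eqref{dec}. By Cauchy's inequality all terms involving $Y'$ are negligible, and so is $\langle f^{(q)},Y_{R_1}\rangle_q$. With $v=\lambda_R-\lambda_{R_1}$ we have
\[
\langle f^{(q)},Y_R-Y_{R_1}\rangle_q=\langle f^{(q)},v^{(q)}\rangle_q-K\sum_{\substack{r|q\\R_1<r\le R}}\ \sum_{n\le N}f(n)g_r(n).
\]
By \eqref{fg} the last term is $\ll N^{7/8+\delta/2+\epsilon}$, which is negligible. So, up to a negligible quantity,
\[
G(N;q)=\frac1q\sum_{c\bmod q}F\Big(\frac cq\Big)+\|Y_R\|_q^2,\qquad F:=|D_R|^2+2\re\big(D_R\,\overline{(D_{R_1}-D_R)}\big).
\]

Proposition \ref{P3} and Cauchy's inequality give $\int_0^1|F|^2\ll N^{3+\epsilon}/(RR_1)$. The right side of Proposition \ref{P1} is then
\[
\ll N^{11/4+\delta/2+\epsilon}\le QN^{2-\delta/2+\epsilon}.
\]
Hence we may replace $q^{-1}\sum_cF(c/q)$ by $\int_0^1F$, with a negligible error. By Parseval's identity and \eqref{fg}, this integral is $\sum_{n\le N}f(n)^2+O(N^{7/8+\epsilon})$. The theorem now follows from the second part of Lemma \ref{L5}.
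\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Take $R=N^{1/4}$. By \eqref{dec}, \eqref{tail} and Lemma \ref{L5},
\[
G(N;q)\ll\|f^{(q)}\|_q^2+N\log N+N^{7/4+\epsilon}/q .
\]
The first assertion follows on using \eqref{samp} in dyadic blocks.

For the second, fix $0<\eta<\min(\delta/2,1/8)$. The moduli $q\le N^{3/4+\eta}$ contribute $o(QN)$, by the first assertion. Cover the rest by blocks $(Q'/2,Q']$ with $Q'=Q/2^j\ge N^{3/4+\eta}$. If $Q'\le N^{1-\eta}$, the block contributes $O(Q'N\log\log N)$ by Theorem \ref{T1}.

If $Q'>N^{1-\eta}$, take instead $R=N^{2\eta}$. For $N$ large in terms of $\eta$ we have, with absolute implied constants,
\[
\|Y_R\|_q^2+\|Y'\|_q^2\ll\eta N\log N,\qquad\sum_{n\le N}f(n)^2=N\log q+O(\eta N\log N).
\]
The right side of \eqref{samp} is $o(Q'N)$. So by \eqref{dec} and Cauchy's inequality the block contributes $O(\eta^{1/2}Q'N\log N)$. Sum over the blocks and let $\eta\to0$.
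\end{proof}

\section{Lower bounds for primes and divisor functions}

\noindent Fix a small $\eta>0$. If $rr'\le N^{1-\eta}$, then distinct fractions with denominators $r$ and $r'$ are at least $N^{\eta-1}$ apart. So, with $I=\int\Phi^2$, Poisson summation gives
\begin{equation}\label{ro}
\sum_n\Phi(n/N)^2c_r(n)c_{r'}(n)=\mathbf 1_{r=r'}\,IN\phi(r)+O(N^{-10}).
\end{equation}

\subsection{Proof of Theorem \ref{T2}}
We may assume that $W>N^\epsilon$ and that $N$ is large. Take
\[
\eta=\epsilon/3,\qquad R_0=(N/W)^{1/2},\qquad R=(NW)^{1/2}N^{-\eta}.
\]
Choose $\Phi$ with $\int\Phi=\int\Phi^2=I\ge1-\eta$, by rescaling a smooth approximation to the indicator function of $[0,1]$. As in \cite{HS} we use the sieve weight
\[
\Lambda_R(n):=\sum_{s|n,\ s\le R}\mu(s)\log\frac Rs=\sum_{r\le R}w_rc_r(n),\qquad w_r:=\sum_{s\le R,\ r|s}\frac{\mu(s)}s\log\frac Rs\ll\frac{\log^2N}r .
\]
Define $t_n$ as in Proposition \ref{P2}, with these $w_r$.

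For a prime $p>R$ we have $t_p=\Phi(p/N)\big(\log R-\sum_{r\le R_0}\mu(r)w_r\big)$. So by the prime number theorem,
\[
\sum_n\Lambda(n)t_n=IN\Big(\log R-\sum_{r\le R_0}\mu(r)w_r\Big)+O(N).
\]
Graham \cite{Gr} proved that $\sum_{n\le x}\Lambda_R(n)^2=x\log R+O(x)$ for $x\ge R$. Since $R_0R=N^{1-\eta}$, this and \eqref{ro} give
\[
\sum_nt_n^2=IN\Big(\log R-\sum_{r\le R_0}\phi(r)w_r^2\Big)+O(N).
\]
Now $\phi(r)w_r^2-2\mu(r)w_r\ge-\mu(r)^2/\phi(r)$, and $\sum_{r\le R_0}\mu(r)^2/\phi(r)=\log R_0+O(1)$. Hence
\[
2\sum_n\Lambda(n)t_n-\sum_nt_n^2\ge IN\log\frac R{R_0}-O(N)\ge N(\log W-2\eta\log N)-O(N).
\]
For $a_n=\Lambda(n)$ we have $V(q;\mathcal A)=V(N;q)+O(\log^4N)$. Also $(N/R_0+R)^2\ll NW$. So the first assertion follows from Proposition \ref{P2}. For the second, take $W=Q^2/N^{1+2\epsilon}$. \qed

\subsection{Proof of Theorem \ref{T3}}
We may assume that $\epsilon$ is small and $N$ is large. Let $\eta=\epsilon/5$, $R_0=N^{1/2-2\eta}$ and $R=N^{1/2-\eta}$. Take $0\le\Phi\le1$ with integral close to $1$, and set
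\[
A_r:=\sum_nd_k(n)c_r(n)\Phi(n/N),\qquad w_r:=\frac{A_r}{IN\phi(r)} .
\]
By Proposition \ref{P2} and \eqref{ro}, for all but $O(N^{1+\epsilon}/Q)$ moduli we have
\[
V(q;\mathcal A)\ge\sum_{R_0<r\le R}\frac{A_r^2}{IN\phi(r)}-O(N).
\]
By \cite[Lemma 6]{HS} there is $c=c(k,\eta)>0$ such that
\[
|A_r|\gg d_{k-1}(r)\Big(\frac{\phi(r)}r\Big)^kN(\log N)^{k-1}
\]
for all squarefree $r\le R$ whose prime factors are below $N^c$.

Fix an integer $j>1/c$ and a positive $c'<\min(\eta/2,1/(4j))$. Consider $r=mp_1\cdots p_j$, where $m\le N^{c'}$ is squarefree and the $p_i$ are distinct primes in $\big(N^{(1/2-2\eta)/j},N^{(1/2-3\eta/2)/j}\big]$. These $r$ lie in $(R_0,R]$ and satisfy the hypotheses of the lemma. The sum of $1/(p_1\cdots p_j)$ is $\gg1$. So the sum over $r$ is
\[
\gg N(\log N)^{2k-2}\sum_{m\le N^{c'}}\frac{\mu(m)^2d_{k-1}(m)^2}m\Big(\frac{\phi(m)}m\Big)^{2k}\gg N(\log N)^{2k-2+(k-1)^2}.
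\]
The last exponent equals $k^2-1$, which proves the theorem. \qed

\begin{thebibliography}{99}

\bibitem{BF} R. de la Bret\`eche and D. Fiorilli, Major arcs and moments of arithmetical sequences, \emph{Amer. J. Math.} 142 (2020), 45--77.

\bibitem{Fi} D. Fiorilli, The distribution of the variance of primes in arithmetic progressions, \emph{Int. Math. Res. Not.} (2015); arXiv:1301.5663.

\bibitem{FM} D. Fiorilli and G. Martin, Disproving Hooley's conjecture, \emph{J. Eur. Math. Soc.} 25 (2023); arXiv:2008.05837.

\bibitem{FG} J. B. Friedlander and D. A. Goldston, Variance of distribution of primes in residue classes, \emph{Quart. J. Math. Oxford} (2) 47 (1996), 313--336.

\bibitem{Gr} S. Graham, An asymptotic estimate related to Selberg's sieve, \emph{J. Number Theory} 10 (1978), 83--94.

\bibitem{HS} A. J. Harper and K. Soundararajan, Lower bounds for the variance of sequences in arithmetic progressions: primes and divisor functions, \emph{Q. J. Math.} 68 (2017), 97--123. Statements are numbered as in arXiv:1602.01984.

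\bibitem{HB} D. R. Heath-Brown, The ternary Goldbach problem, \emph{Rev. Mat. Iberoamericana} 1 (1985), 45--59.

\bibitem{He} M. Henk, Successive minima and lattice points, \emph{Rend. Circ. Mat. Palermo} (2) Suppl. 70 (2002), 377--384.

\bibitem{Ho1} C. Hooley, The distribution of sequences in arithmetic progressions, \emph{Proc. Internat. Congress of Mathematicians (Vancouver, 1974)}, vol. 1, 357--364.

\bibitem{Ho2} C. Hooley, On the Barban--Davenport--Halberstam theorem II, \emph{J. London Math. Soc.} (2) 9 (1975), 625--636.

\bibitem{Hu} M. N. Huxley, Large values of Dirichlet polynomials III, \emph{Acta Arith.} 26 (1975), 435--444.

\bibitem{Ju} M. Jutila, On Linnik's constant, \emph{Math. Scand.} 41 (1977), 45--62.

\bibitem{LL} H. Li and Z. Liu, Fourth moments of prime exponential sums and exceptional sets for sums and differences of primes, preprint (2026), arXiv:2610.26756.

\bibitem{Mo1} H. L. Montgomery, Primes in arithmetic progressions, \emph{Michigan Math. J.} 17 (1970), 33--39.

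\bibitem{Mo2} H. L. Montgomery, \emph{Topics in Multiplicative Number Theory}, Lecture Notes in Math. 227, Springer, 1971.

\bibitem{OA} OpenAI, The Quasi-Riemann Hypothesis: a zero-free half-plane $\re s>7/8$, preprint (September 2026), \texttt{github.com/openai/math}.

\bibitem{Va} R. C. Vaughan, \emph{The Hardy--Littlewood Method}, 2nd ed., Cambridge University Press, 1997.

\end{thebibliography}

\end{document}
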